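\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\newword}[1]{\textsl{#1}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\jsr}{\tilde\rho}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Deciding stability]{Stability is decidable for nonnegative pairs and weighted unimodular sets of $2\times2$ matrices}
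\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be a finite set of $2\times2$ matrices with real algebraic entries. Suppose that $\Sigma$ is a pair of nonnegative matrices, or that it consists of scalar multiples of any number of elements of $\GL_2\Zbb$. Then one can decide whether the joint spectral radius of $\Sigma$ is less than~$1$. In the first case we prove that the Lagarias--Wang finiteness conjecture holds for $\Sigma$ if and only if the joint spectral radius is an algebraic number. In the second we prove that maximal growth is attained along a subshift of linear complexity, and that in dimension two any such subshift makes stability decidable.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a finite set of real square matrices $A_i$ of the same size. For a word $w=i_1\cdots i_n$, of length $\abs w=n$, write $A_w=A_{i_1}\cdots A_{i_n}$. The \newword{joint spectral radius} of $\Sigma$ is
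\[
\jsr(\Sigma)=\lim_{n\to\infty}\max_{\abs w=n}\norm{A_w}^{1/n}.
\]
The set is \newword{stable} if $\jsr(\Sigma)<1$, which means that long products tend to zero however their factors are chosen. The general theory can be found in~\cite{jungers}.

Berger and Wang~\cite{BW} proved that $\jsr(\Sigma)=\sup_w\rho(A_w)^{1/\abs w}$, where $\rho$ is the spectral radius. We call a word \newword{optimal} if it attains this supremum. The \newword{finiteness conjecture} of Lagarias and Wang~\cite{LW} asserts that optimal words exist, and much of its interest is algorithmic. A stable set is recognized by finding a length at which all products have norm less than~$1$. An unstable set with an optimal word is recognized by finding a product of spectral radius at least~$1$. However, the conjecture fails already for pairs of nonnegative $2\times2$ matrices~\cite{BM,HMST,MS,JP}; its restriction to rational entries is studied in~\cite{JB}. The inequality $\jsr\le1$ is undecidable~\cite{BT}, and the decidability of $\jsr<1$ was posed as a problem in~\cite{BTT}. Low dimension is in itself no protection: whether some product vanishes is undecidable for $2\times2$ integer matrices~\cite{QSDL}.

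The decidable planar cases known to us are those in which an optimal word is known to exist. Panti and Sclosa~\cite{PS} exhibit one for every pair in $\SL_2\Zbb_{\ge0}$. Their argument uses the integrality of traces, and does not survive a rescaling of one of the two matrices. Laskawiec~\cite{laskawiec} (see also Gao~\cite{gao}) shows that nonnegative pairs have Sturmian maximizing measures; this leaves the case of irrational slope, which is the source of the counterexamples just cited. For larger sets, Bochi and Rams~\cite{BR} prove that maximizing measures have zero entropy, under hypotheses of domination and nonoverlapping.

A subshift has \newword{linear complexity} if it has $O(n)$ factors of length $n$. We call it \newword{optimal} if there is $c>0$ such that $\norm{A_w}\ge c\,\jsr(\Sigma)^{\abs w}$ for all its factors $w$. From now on all matrices are $2\times2$. Our results are the following.

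\begin{itemize}
\item[(I)] Let $\Sigma$ be a pair of nonnegative matrices with algebraic entries. Then $\Sigma$ has an optimal word if and only if $\jsr(\Sigma)$ is algebraic.
\item[(II)] Let $\Gamma$ be a discrete group of real matrices of determinant $\pm1$, for instance $\GL_2\Zbb$. Every finite set of real multiples of elements of $\Gamma$ has an optimal subshift of linear complexity.
\item[(III)] There is an algorithm that takes a finite set $\Sigma$ of matrices with real algebraic entries and, when it halts, says correctly whether $\Sigma$ is stable. It halts whenever $\Sigma$ has an optimal subshift of linear complexity. It therefore decides stability for:
\begin{itemize}
\item[(III.1)] pairs of nonnegative matrices;
\item[(III.2)] finite sets, of any cardinality, of multiples of elements of a discrete group as in (II).
\end{itemize}
It still does so if arbitrary singular matrices are added to these sets.
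\end{itemize}

For example, by (I), whenever the pair
$\bigl(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr)$,
$\alpha\bigl(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\bigr)$
of~\cite{HMST,MS} violates the finiteness conjecture, either $\alpha$ or the joint spectral radius is transcendental. By (III.2), the inequality $\jsr(\Sigma)<\theta$ is decidable for finite $\Sigma\subset\GL_2\Zbb$ and algebraic $\theta>0$.

We do not prove the finiteness conjecture itself for all rational nonnegative pairs, nor for all finite subsets of $\SL_2\Zbb$. Nor do we decide stability for all sets of $2\times2$ matrices: what is missing is (II) without discreteness, and~\cite{BL} shows that even pairs can behave in non-Sturmian ways. We have no bound on the running time in (III).

In~\S\ref{sec2} we collect estimates on products of maximal norm, in the spirit of Morris's Mather sets~\cite{morris}. Statement (I) is Theorem~\ref{thmI}. Its proof applies the Subspace Theorem to power series in $S$-units, as Corvaja and Zannier do in~\cite{CZ}, and then studies degrees along the trace map. Statement (II) is Theorem~\ref{thmII}; it starts from the cross-ratio inequality used in~\cite{BR}. In~\S\ref{sec5} we introduce certificates of instability that need no optimal word. In~\S\ref{sec6} we construct them and obtain (III) as Theorem~\ref{thmIII}. The dimension count used there comes from Mahler's method~\cite{nishioka}.

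\section{Extremal words}\label{sec2}

\begin{definition}
The set $\Sigma$ is \newword{exceptional} if $\jsr(\Sigma)=1$ and $\rho(A_w)<1$ for every nonempty word $w$.
\end{definition}

A set without optimal words has positive joint spectral radius, and becomes exceptional when divided by it. Throughout this section $\Sigma$ is exceptional. The letters $c,C$ denote positive constants that may change from line to line.

The matrices of $\Sigma$ have no common real eigenvector, because a triangular set has an optimal word of length one. Hence there is a norm on $\Rbb^2$ for which $\norm{A_i}\le1$ for all~$i$~\cite[Chapter~2]{jungers}. We fix it, and use the dual norm on row vectors. We also fix $0<\delta<1$ with $\abs{\det A_i}\le\delta$ for all $i$.

A word $w$ is \newword{extremal} if $\norm{A_w}=1$, and a subshift is extremal if all its factors are. Extremal words exist in every length and their factors are extremal, so minimal extremal subshifts exist. If a minimal subshift has a nonextremal factor, that factor recurs with bounded gaps, and norms decay exponentially. Thus a minimal subshift is extremal as soon as it is optimal, or carries a measure with Lyapunov exponent~$0$.

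By the singular value decomposition, for each extremal word $z$ we can choose a unit column $\bu_z$ and a unit row $\bv_z$ such that
\[
A_z=\bu_z\bv_z+O(\abs{\det A_z}).
\]

\begin{lemma}\label{vectors}
Let $ze=e'z'$ be an extremal word, with $e,e'$ possibly empty, and let $\abs{\det A_z},\abs{\det A_{z'}}\le\eta$. Then
\[
\bv_zA_e=\pm\bv_{z'}+O(\eta),\qquad A_{e'}\bu_{z'}=\pm\bu_z+O(\eta).
\]
\end{lemma}
\begin{proof}
The matrices $\bu_z(\bv_zA_e)$ and $(A_{e'}\bu_{z'})\bv_{z'}$ have rank at most one, and both lie within $O(\eta)$ of $A_{ze}$, which has norm~$1$. So all four factors have norm $1+O(\eta)$, and corresponding factors agree up to sign and $O(\eta)$.
\end{proof}

When the entries are algebraic, we let $K\subset\Rbb$ be a number field containing them, and $h$ the absolute logarithmic height on affine space over $K$~\cite[Chapter~1]{BG}. A bounded number of products of length at most $L$ have entries of joint height $O(L)$. We use Liouville's inequality in this form: if $P$ is a polynomial over $K$, $b$ is a point with coordinates in $K$, and $P(b)\ne0$, then
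\begin{equation}\label{liouville}
\log\abs{P(b)}\ge-[K:\Qbb]\deg(P)\,h(b)-O_P(1).
\end{equation}

A nonempty word $w$ is an \newword{$L$-cycle} of a subshift $X$ if every factor of length $L+1$ of $www\cdots$ is a factor of $X$. Every subshift has $L$-cycles for every $L$.

\begin{lemma}\label{cycles}
Let $X$ be a minimal extremal subshift.
\begin{enumerate}
\item Every $L$-cycle $w$ satisfies $\abs{1\pm\tr A_w+\det A_w}\le C\abs w\delta^L$ for one choice of sign.
\item $X$ has no periodic points, and every letter occurring in $X$ stands for an invertible matrix. In particular, the invertible members of $\Sigma$ form an exceptional set.
\item If the entries are algebraic, every $L$-cycle has length at least $cL$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\eta\le\delta^L$ be the maximum of $\abs{\det A_z}$ over the factors $z$ of $X$ of length $L$. Apply Lemma~\ref{vectors} to $\abs w$ consecutive factors of length $L+1$ of $www\cdots$. We get a unit row $\bv$ with $\bv A_w=\pm\bv+O(\abs w\eta)$. Hence $\det(A_w\mp I)=O(\abs w\eta)$, which is (1).

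The period of a periodic point would be an $L$-cycle for all $L$. If a singular letter occurred, minimality would give $\eta=0$ for large $L$. In either case some $A_w$ would have eigenvalue $\pm1$, which is excluded. This proves (2); compare~\cite{morris2}.

Finally, $\det(A_w\mp I)\ne0$, so~\eqref{liouville} and (1) give $e^{-C\abs w}\le C\abs w\delta^L$. This yields (3).
\end{proof}

\section{Nonnegative pairs and Case~(I)}\label{sec3}

We suppose in this section that $\{A,B\}$ is an exceptional pair of nonnegative matrices with entries in $K$, and derive a contradiction.

\begin{lemma}
The pair $A,B$ has an aperiodic Sturmian extremal subshift, and $A,B$ are invertible.
\end{lemma}
\begin{proof}
By~\cite[Theorem~1.10 and \S1.1(v)]{laskawiec}, a pair of positive matrices with no common eigenvector has a Sturmian measure, possibly periodic, whose Lyapunov exponent is $\log\jsr$. Such pairs are dense among nonnegative pairs. The set of Sturmian measures is weakly compact, $\jsr$ is continuous, and the Lyapunov exponent is jointly upper semicontinuous in the pair and the measure. So our pair has a Sturmian measure of exponent~$0$. Its support is minimal, hence extremal, and Lemma~\ref{cycles}(2) applies.
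\end{proof}

We recall the structure of an aperiodic Sturmian subshift~\cite{AR}, \cite[Chapter~2]{lothaire}. It determines a sequence of \newword{standard pairs} of words $(u_n,v_n)$, beginning with the two letters. Each pair comes from the previous one by one of the moves
\[
\mathsf L:(u,v)\mapsto(u,uv),\qquad \mathsf R:(u,v)\mapsto(vu,v),
\]
and both moves occur infinitely often. With $L_n=\abs{u_nv_n}$, the words $u_n$, $v_n$ and $u_nv_n$ are $(L_n-2)$-cycles.

By Lemma~\ref{cycles}(3) we have $\abs{u_n},\abs{v_n}\ge cL_n$. Therefore runs of equal moves have bounded length, and $L_{n+1}\ge(1+c)L_n$. Let $x_n,y_n,z_n$ be the traces of $A_{u_n},A_{v_n},A_{u_nv_n}$, and let $p_n,q_n$ be the determinants of $A_{u_n},A_{v_n}$. Since traces are nonnegative, Lemma~\ref{cycles}(1) gives
\begin{equation}\label{small}
x_n-1,\ y_n-1,\ z_n-1,\ p_n,\ q_n\ =\ O(e^{-cL_n}).
\end{equation}
The moves act on $(x,y,z,p,q)$ by
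\begin{equation}\label{moves}
\mathsf L:\ (x,\,z,\,xz-py,\,p,\,pq),\qquad
\mathsf R:\ (z,\,y,\,yz-qx,\,pq,\,q).
\end{equation}
They preserve the trace of the commutator. By Fricke's formula, all our quintuples therefore satisfy
\begin{equation}\label{fricke}
z^2-xyz+qx^2+py^2=\kappa\,pq,
\end{equation}
where $\kappa=2+\tr(ABA^{-1}B^{-1})\in K$.

\begin{lemma}\label{dense}
A nonzero polynomial in two variables vanishes at $(p_n,q_n)$ for only finitely many $n$.
\end{lemma}
\begin{proof}
Put $\alpha_n=-\log\abs{p_n}$ and $\beta_n=-\log\abs{q_n}$. It is enough to show that $\abs{i\alpha_n+j\beta_n}\to\infty$ for each pair of integers $(i,j)\ne(0,0)$, since then for each large $n$ one monomial outweighs the sum of the others.

We have $i\alpha_n+j\beta_n=i'\alpha_{n-1}+j'\beta_{n-1}$, where $(i',j')$ is $(i+j,j)$ or $(i,i+j)$. If $ij<0$, then either $i'j'\ge0$ or $\abs{i'}+\abs{j'}<\abs i+\abs j$. After $m\le\abs i+\abs j$ steps the two coefficients thus cease to have opposite signs, and $\abs{i\alpha_n+j\beta_n}\ge\min(\alpha_{n-m},\beta_{n-m})$.
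\end{proof}

Given a nonprincipal ultrafilter on the indices, \newword{almost all} will mean all indices in some member of the ultrafilter.

\begin{lemma}\label{poly}
For every nonprincipal ultrafilter there are $F,G,H\in K[p,q]$, with constant term $1$, such that $x_n,y_n,z_n$ are the values of $F,G,H$ at $(p_n,q_n)$ for almost all $n$.
\end{lemma}
\begin{proof}
At the point $(1,1,1,0,0)$, the partial derivatives of the left side of~\eqref{fricke} with respect to $x$ and $y$ equal $-1$. Near that point we can thus solve~\eqref{fricke} for $y$, or for $x$, by a convergent power series with coefficients in $K$. By~\eqref{moves}, for large $n$ the pair $(x_n,y_n)$ is then an analytic function of $(x_{n+1},y_{n+1},p_n,q_n)$, and the function depends only on the move.

Fix $m$. The $m$ moves following step $n$ are the same for almost all $n$, so for these $n$
\[
x_n=\Psi(x_{n+m},y_{n+m},p_n,q_n).
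\]
Here $\Psi$ is a fixed function, analytic at $(1,1,0,0)$ with Taylor coefficients in $K$. By~\eqref{small},
\[
x_n=\Psi(1,1,p_n,q_n)+O\bigl(\exp(-c(1+c)^mL_n)\bigr).
\]
Taking $m$ large and truncating the Taylor series, we find for every $M$ a polynomial $P\in K[p,q]$ with
\begin{equation}\label{approx}
\abs{x_n-P(p_n,q_n)}\le e^{-ML_n}\quad\text{for almost all }n.
\end{equation}

Let $S$ be a finite set of places of $K$, including the archimedean ones, such that the entries of $A,B$ are $S$-integers and their determinants are $S$-units. Normalize the absolute values $\abs{\cdot}_v$ as in~\cite{BG}. The Subspace Theorem~\cite[Corollary~7.2.5]{BG} says the following. Given $\varepsilon>0$ and, for each $v\in S$, independent linear forms $\Lambda_{v,0},\dots,\Lambda_{v,r}$ in $r+1$ variables over $K$, the nonzero $S$-integral vectors $\xi$ with
\[
\prod_{v\in S}\prod_{j=0}^r\abs{\Lambda_{v,j}(\xi)}_v<e^{-\varepsilon h(\xi)}
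\]
lie in finitely many proper subspaces.

Choose $C_0$ with $h(x_n)\le C_0L_n$, and take $M=[K:\Qbb](C_0+1)$ in~\eqref{approx}. Let $\xi_n$ consist of $x_n$, followed by the values at $(p_n,q_n)$ of the monomials occurring in $P$. Use the coordinate forms at every place, except that at the place given by $K\subset\Rbb$ the first form is the one that computes $x_n-P(p_n,q_n)$. The monomials are $S$-units and contribute $1$ to the double product. That product is therefore at most $e^{-(C_0+1)L_n}e^{h(x_n)}\le e^{-L_n}$, while $h(\xi_n)=O(L_n)$.

It follows that one nontrivial linear relation holds for almost all $\xi_n$. By Lemma~\ref{dense} it involves $x_n$, and so it gives $F$. The constant term is $1$ by~\eqref{small}. The same argument gives $G$. Finally $z_n$ is $x_{n+1}$ or $y_{n+1}$, so $H$ is obtained from the shifted ultrafilter.
\end{proof}

Fix a nonprincipal ultrafilter. For each $k\ge0$, the move made at step $n+k$ is the same for almost all $n$. This defines a limit sequence of moves, which again has bounded runs. Apply its first $k$ moves to a pair of indeterminates $(p,q)$, as in~\eqref{moves}, and call the resulting monomials $P_k,Q_k$. Let $\pi_k,\chi_k\in\Zbb^2$ be their exponent vectors. Since both moves occur infinitely often, the cones spanned by $\pi_k,\chi_k$ decrease to a ray $\Rbb_{\ge0}\mu$ of irrational slope, interior to each of them.

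Lemma~\ref{poly}, applied to the shifted ultrafilters, gives $F_k,G_k,H_k\in K[P_k,Q_k]$ with constant term $1$, whose values at $(p_n,q_n)$ are $x_{n+k},y_{n+k},z_{n+k}$ for almost all $n$. By Lemma~\ref{dense}, the quintuples $(F_k,G_k,H_k,P_k,Q_k)$ satisfy~\eqref{moves} and~\eqref{fricke} as polynomial identities.

For a linear form $\omega$ on $\Rbb^2$, let $\deg_\omega$ of a polynomial be the maximum of $\omega$ on its exponent vectors. Call $\omega$ \newword{irrational} if it is injective on $\Zbb^2$, and write $t^+=\max(t,0)$. We say that level $k$ is \newword{tame} for $\omega$ if
\[
\deg_\omega F_k=\omega(\pi_k)^+,\quad
\deg_\omega G_k=\omega(\chi_k)^+,\quad
\deg_\omega H_k=\omega(\pi_k+\chi_k)^+.
\]

\begin{lemma}\label{tame}
If $\omega$ is irrational and some level is tame for $\omega$, then every level is.
\end{lemma}
\begin{proof}
We compare levels $k$ and $k+1$, dropping the index $k$. By symmetry we may suppose that the move is $\mathsf L$. Then level $k+1$ consists of $F$, $H$ and $H'=FH-PG$. Put $\alpha=\omega(\pi)$ and $\gamma=\omega(\pi+\chi)$. Tameness of either level includes $\deg_\omega F=\alpha^+$ and $\deg_\omega H=\gamma^+$, so we assume these. By~\eqref{fricke},
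\[
GH'=H^2+QF^2-\kappa PQ.
\]
The terms on the right have degrees $\gamma+\abs\gamma$, $\gamma+\abs\alpha$, and at most $\gamma$. By irrationality $\abs\alpha$ and $\abs\gamma$ are nonzero and distinct. Hence
\[
\deg_\omega G+\deg_\omega H'=\gamma+\max(\abs\alpha,\abs\gamma)=(\gamma-\alpha)^++(\gamma+\alpha)^+.
\]
Thus $\deg_\omega G=(\gamma-\alpha)^+$ if and only if $\deg_\omega H'=(\gamma+\alpha)^+$. These are the remaining conditions at levels $k$ and $k+1$.
\end{proof}

\begin{theorem}\label{thmI}
A pair of nonnegative $2\times2$ matrices with algebraic entries has an optimal word if and only if its joint spectral radius is algebraic.
\end{theorem}
\begin{proof}
An optimal word clearly makes $\jsr$ algebraic. If $\jsr$ is algebraic and there is no optimal word, dividing by $\jsr$ puts us under the assumptions of this section.

Let $\omega$ be irrational with $\omega(\mu)<0$. For large $k$ both $\omega(\pi_k)$ and $\omega(\chi_k)$ are negative, so $F_k,G_k,H_k$ have degree $0$ and level $k$ is tame. By Lemma~\ref{tame}, level $0$ is tame for all such $\omega$.

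Now let $\omega_0\ne0$ vanish at $\mu$. It is irrational, so both sides of each of the three conditions at level $0$ are linear in $\omega$ near $\omega_0$. They agree on a dense subset of a half-neighbourhood of $\omega_0$, hence on a full neighbourhood. The same holds at $-\omega_0$. By Lemma~\ref{tame}, every level is tame for $\omega_0$, for $-\omega_0$, and for some irrational $\omega_1$ with $\omega_1(\mu)>0$.

Let $k$ be so large that $\omega_1(\pi_k),\omega_1(\chi_k)>0$, and let $P_k^iQ_k^j$ occur in $F_k$. Tameness for $\omega_1$ forces $i=0$ or $(i,j)=(1,0)$. One of the forms $\pm\omega_0$ is negative at $\pi_k$ and positive at $\chi_k$, and tameness for it shows that $i=0$ implies $j=0$. The same reasoning applies to $G_k$, and $H_k$ is either $F_{k+1}$ or $G_{k+1}$. So for all large $k$ there are constants $f_k,g_k,h_k$ with
\[
F_k=1+f_kP_k,\qquad G_k=1+g_kQ_k,\qquad H_k=1+h_kP_kQ_k.
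\]
Take a large $k$ at which the move is $\mathsf L$. In the identity $H_{k+1}=F_kH_k-P_kG_k$, the coefficient of $P_k$ is $0$ on the left and $f_k-1$ on the right. Thus $x_{n+k}=1+p_{n+k}$ for almost all $n$. But then $A_{u_{n+k}}$ has eigenvalue $1$, a contradiction.
\end{proof}

\section{Discrete groups and Case~(II)}\label{sec4}

In this section $\Gamma$ is a discrete group of real matrices of determinant $\pm1$, which we may assume to contain $-I$. The set $\Sigma$ is exceptional and consists of matrices $A_i=c_i\gamma_i$, with $\gamma_i\in\Gamma$ and $c_i>0$. Necessarily $c_i<1$. No arithmetic hypothesis is needed here. We define $\gamma_w$ in the same way as $A_w$, and write $T$ for the shift.

\begin{lemma}\label{reduced}
There is a minimal extremal subshift $X$ on whose factors the map $w\mapsto\gamma_w$ is injective.
\end{lemma}
\begin{proof}
Order words by length, and then lexicographically. Call an extremal word reduced if it is the least word with its matrix. Factors of reduced words are reduced. Extremal words have arbitrarily small nonzero determinants, so there are infinitely many reduced words. By compactness some minimal subshift has only reduced factors. For extremal $w$ we have $A_w=\gamma_w/\norm{\gamma_w}$, so $\gamma_w$ determines a reduced word $w$.
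\end{proof}

Fix such an $X$. By Lemma~\ref{vectors}, for $x\in X$ the limits
\[
\bu(x)=\lim_n\bu_{x_0\cdots x_n},\qquad \bv(x)=\lim_n\bv_{x_{-n}\cdots x_{-1}}
\]
exist up to sign, are continuous in $x$, and satisfy
\begin{equation}\label{equiv}
A_{x_0}\bu(Tx)=\pm\bu(x),\qquad \bv(x)A_{x_0}=\pm\bv(Tx).
\end{equation}
As these are unit vectors and $x_{-n}\cdots x_n$ is extremal, we also have
\begin{equation}\label{contact}
\abs{\bv(x)\bu(y)}\le1=\abs{\bv(x)\bu(x)}\quad\text{for all }x,y\in X.
\end{equation}

Let $\mc G$ be the space of ordered pairs $g=(g^-,g^+)$ of distinct lines through the origin, that is, of oriented geodesics of the hyperbolic plane. Define
\[
g(x)=\bigl(\ker\bv(x),\,\Rbb\bu(x)\bigr),\qquad \mc L=\Gamma\cdot g(X)\subset\mc G.
\]
Put $\gamma_{x,n}=\gamma_{x_0\cdots x_{n-1}}$ for $n\ge0$, and $\gamma_{x,n}=\gamma_{x_n\cdots x_{-1}}^{-1}$ for $n<0$. By~\eqref{equiv}, $\gamma_{x,n}^{-1}g(x)=g(T^nx)$.

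For $g\in\mc G$ and $\gamma\in\Gamma$, let $e^{-t(g,\gamma)}$ be the factor by which $\gamma^{-1}$ multiplies euclidean lengths on the line $g^+$. We call $t(g,\gamma)$ the \newword{time}. It has three properties.
\begin{itemize}
\item[(a)] $t(g,\gamma\gamma')=t(g,\gamma)+t(\gamma^{-1}g,\gamma')$.
\item[(b)] By~\eqref{equiv}, $t(g(x),\gamma_{x,n})=-\sum_{0\le j<n}\log c_{x_j}+O(1)$ for $n\ge0$, and similarly for $n<0$. So it tends linearly to $\pm\infty$ as $n\to\pm\infty$, with bounded steps.
\item[(c)] Given a compact set $\mc C\subset\mc G$ and a bound $M$, only finitely many $\gamma\in\Gamma$ admit $g\in\mc C$ with $\gamma^{-1}g\in\mc C$ and $\abs{t(g,\gamma)}\le M$. Indeed, $\gamma$ is diagonal with respect to bases adapted to $g$ and $\gamma^{-1}g$. One diagonal entry is $\pm e^{t(g,\gamma)}$ and $\det\gamma=\pm1$, so $\gamma$ is bounded; and $\Gamma$ is discrete.
\end{itemize}

A \newword{box} is a product $\mc B\subset\mc G$ of two open arcs with disjoint closures. We use an affine coordinate in which both arcs are bounded intervals. For $g\in O=\mc L\cap\mc B$, a \newword{return} of $g$ is an element $\gamma\in\Gamma$ with $\gamma^{-1}g\in O$.

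\begin{lemma}\label{box}
There is a box $\mc B$ such that:
\begin{enumerate}
\item $O$ is nonempty and contained in $g(X)$;
\item every return $\gamma\ne\pm I$ of a point $g\in O$ has $\abs{t(g,\gamma)}>1$;
\item $O$ is totally ordered by the product order of the two intervals.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mc C$ be a compact neighbourhood of a point of $\mc L$, and suppose $\gamma^{-1}g(x)\in\mc C$. By (a) and (b) we can write $\gamma=\gamma_{x,n}\varphi$ with $t(g(T^nx),\varphi)$ bounded. By (c), applied to $\mc C\cup g(X)$, the element $\varphi$ belongs to a fixed finite set. Hence $\mc L\cap\mc C$ is covered by finitely many of the compact sets $\varphi^{-1}g(X)$. One of these has nonempty interior in $\mc L$, and then so has $g(X)$. This gives a box satisfying (1).

The set $O$ is infinite. Otherwise some $g(x)$ would be isolated in $\mc L$, and recurrence would give $g(T^nx)=g(x)$ for some $n>0$. By~\eqref{equiv}, $A_{x_0\cdots x_{n-1}}$ would then have eigenvalue $\pm1$. By (c), only finitely many $\gamma\ne\pm I$ violate (2), and each of them fixes at most two points of $\mc G$. Shrinking $\mc B$ around a point of $O$ fixed by none of them, we obtain (2).

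Let $g(x)=(a,b)$ and $g(y)=(a',b')$ lie in $O$. The inequality
\[
\abs{\bv(x)\bu(y)}\,\abs{\bv(y)\bu(x)}\le\abs{\bv(x)\bu(x)}\,\abs{\bv(y)\bu(y)}
\]
follows from~\eqref{contact}, and is homogeneous in each vector. In coordinates it reads $\abs{b'-a}\,\abs{b-a'}\le\abs{b-a}\,\abs{b'-a'}$. The four differences have the same sign, so this simplifies to $(a-a')(b-b')\ge0$, which is (3).
\end{proof}

Fix this box. Since $X$ is minimal, each of its orbits visits the open set $\{x:g(x)\in\mc B\}$ with uniformly bounded gaps.

\begin{lemma}\label{returns}
The number of $\gamma\in\Gamma$ that are a return of some $g\in O$, with $0<t(g,\gamma)\le M$, is $O(M^2)$.
\end{lemma}
\begin{proof}
We identify $\gamma$ with $-\gamma$. By (a) and Lemma~\ref{box}(2), the times of distinct returns of $g$ differ by more than~$1$. Let $\beta(g)$ be the return of least positive time, and put $\Phi(g)=\beta(g)^{-1}g$. That time is bounded, by (b) and Lemma~\ref{box}(1), so $\beta$ takes finitely many values by (c). The map $\Phi:O\to O$ is injective, because $\beta(g)^{-1}$ is the return of $\Phi(g)$ of greatest negative time. Each element to be counted has the form
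\begin{equation}\label{itinerary}
\beta(g)\beta(\Phi g)\cdots\beta(\Phi^{m-1}g),\qquad m\le M.
\end{equation}

Call an order-convex subset of $O$ a \newword{segment}; the intersection of $O$ with a product of intervals is one. Since $\mc L$ is $\Gamma$-invariant, $\gamma$ is a return of $g\in O$ precisely when $g\in\gamma\mc B$, and $\gamma\mc B$ is a product of arcs. Moreover $e^{-2t(g,\gamma)}$ is a rational function of $g^+$. We can therefore divide $\mc B$ into finitely many products of intervals $\mc B'$, possibly degenerate, so that whenever $\mc B'$ meets $O$ the function $\beta$ has a constant value $\gamma$ on $O\cap\mc B'$, and $\gamma^{-1}\mc B'\subset\mc B$. On $\mc B'$ the map $\gamma^{-1}$ is increasing in both coordinates or decreasing in both. It maps the segment $O\cap\mc B'$ onto the segment $O\cap\gamma^{-1}\mc B'$.

Thus $\Phi$ exchanges finitely many segments, say $r$, possibly reversing some. Partition $O$ according to which of them contain $g,\Phi g,\dots,\Phi^{m-1}g$. By induction, $\Phi^m$ maps the cells of this partition onto pairwise disjoint segments. Each of the $r-1$ cuts between the original segments splits at most one of these images. So there are at most $1+m(r-1)$ cells, and at most that many products~\eqref{itinerary} of length $m$. Summing over $m\le M$ gives the claim.
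\end{proof}

\begin{theorem}\label{thmII}
Every finite set of real multiples of elements of $\Gamma$ has an optimal subshift of linear complexity.
\end{theorem}
\begin{proof}
If there is an optimal word, its powers give a periodic optimal subshift. Otherwise we discard the zero matrix and rescale, so that the set is exceptional. Let $X$ be as in Lemma~\ref{reduced}, and let $N(n)$ be its number of factors of length $n$.

By adding boundedly many letters on each side, any factor $w$ with $\abs w\le2n$ extends to a factor $w'=x_0\cdots x_{m-1}$ with $g(x),g(T^mx)\in O$ and $0<t(g(x),\gamma_{w'})\le Cn$. By Lemmas~\ref{reduced} and~\ref{returns} there are $O(n^2)$ such words $w'$, and each arises from boundedly many $w$. Since $N$ is nondecreasing, $nN(n)\le\sum_{m\le2n}N(m)=O(n^2)$.
\end{proof}

\section{Certificates}\label{sec5}

By a \newword{graph} we mean a finite directed multigraph with a distinguished closed path. A \newword{labelling} $B$ of a graph assigns a matrix to each edge, and hence a product $B_\ell$ to each path $\ell$. Labellings are real unless we say otherwise.

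A \newword{substitution} $\sigma$ from $G'$ to $G$ maps vertices to vertices and edges to nonempty paths, respecting endpoints. It turns a labelling $B$ of $G$ into the labelling $\sigma^*B$ of $G'$ given by $(\sigma^*B)_e=B_{\sigma(e)}$. We call $\sigma$ \newword{expanding} if it at least doubles the number of edges of every closed path. It is enough to check this on simple cycles.

\begin{definition}\label{certificate}
A \newword{certificate} for $\Sigma$ consists of finitely many graphs $G_i$, a semialgebraic set $\mc S_i$ of labellings of each $G_i$, a finite list of expanding substitutions between these graphs, and a labelling of one $G_i$ by nonempty products from $\Sigma$. We require that:
\begin{enumerate}
\item the given labelling lies in the corresponding $\mc S_i$;
\item for every $B\in\mc S_i$, the distinguished closed path $\ell$ of $G_i$ has $\abs{\tr B_\ell}\ge1/2$;
\item for every $B\in\mc S_i$, there are an index $j$ and a listed substitution $\sigma$ from $G_j$ to $G_i$ with $\sigma^*B\in\mc S_j$.
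\end{enumerate}
\end{definition}

\begin{lemma}\label{sound}
A set with a certificate is not stable. There is a procedure that, given $\Sigma$ with real algebraic entries, halts exactly when $\Sigma$ has a certificate.
\end{lemma}
\begin{proof}
Start from the given labelling and apply (3) $m$ times. By (2), we obtain a product of at least $2^m$ matrices from $\Sigma$ whose trace has absolute value at least $1/2$. So long products do not tend to zero.

Conditions (1)--(3) are first-order statements about the real coefficients that define the sets $\mc S_i$. By the Tarski--Seidenberg theorem~\cite{BCR}, these coefficients can be taken algebraic, and the conditions are then decidable. We enumerate the candidates and test each of them.
\end{proof}

To construct certificates we use traces as coordinates. By Le Bruyn and Procesi~\cite{LP}, the polynomial functions of a complex labelling of $G$ that are invariant under changes of basis at the vertices are generated by the traces of finitely many closed paths. We fix such a list, with the distinguished path first, and write $\tau(B)\in\Cbb^D$ for the vector of their traces. Being a quotient by a reductive group, the image $V_G$ of $\tau$ is a closed subvariety, and it is defined over $\Qbb$.

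For each closed path $\ell$ choose a polynomial $\Tr_\ell$ over $\Qbb$ with $\Tr_\ell(\tau(B))=\tr B_\ell$. A substitution $\sigma$ then induces a polynomial map $\sigma_*$, with coordinates of the form $\Tr_\ell$, such that $\tau(\sigma^*B)=\sigma_*\tau(B)$. Determinants are expressed by $2\det B_\ell=(\tr B_\ell)^2-\tr B_{\ell\ell}$, so
\[
\eta=\max\{\abs{\det B_\ell}:\ell\text{ a simple cycle}\}
\]
is a continuous semialgebraic function of $\tau(B)$. Every closed path decomposes into simple cycles. Hence substitutions do not increase $\eta$ as long as $\eta\le1$.

\begin{lemma}\label{rankone}
There are closed paths $\ell_1,\dots,\ell_r$ in $G$ with the following property. For every closed path $\ell$ there are integers $a\ge1$ and $a_j,a'_j\ge0$ such that, on $V_G\cap\{\eta=0\}$,
\[
\Tr_\ell^{\,a}\prod_j\Tr_{\ell_j}^{\,a_j}=\prod_j\Tr_{\ell_j}^{\,a'_j}.
\]
\end{lemma}
\begin{proof}
Let $m$ be the number of vertices, and let $B$ be a complex labelling with $\eta=0$. A path $z$ with $m$ edges contains a simple cycle, so $B_z$ has rank at most one. If it is nonzero, write it as a column times a row $\bv_z$. For each path $ze=e'z'$ with $m+1$ edges, define $\lambda(ze)$ by $\bv_zB_e=\lambda(ze)\bv_{z'}$, or put $\lambda(ze)=0$ if $B_z$ or $B_{z'}$ vanishes.

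Let $\ell$ be a closed path, and let $\Lambda$ be the product of $\lambda$ over the windows of $m+1$ edges in one period of $\ell\ell\ell\cdots$. If $\Lambda\ne0$, then $\Lambda$ is an eigenvalue of the singular matrix $B_\ell$. If $\Lambda=0$, then $B_\ell$ is nilpotent. In both cases $\tr B_\ell=\Lambda$. So the trace is a monomial in the numbers $\lambda$, whose exponent vector counts the windows of $\ell$ and does not depend on $B$. It suffices to choose $\ell_1,\dots,\ell_r$ so that their exponent vectors span, over $\Qbb$, those of all closed paths.
\end{proof}

\section{Case~(III)}\label{sec6}

Until the last theorem, $\Sigma$ is exceptional with entries in $K$, and $X$ is a minimal extremal subshift of linear complexity.

Put $L_n=2^n$. A factor of $X$ is \newword{right special} if it can be followed in $X$ by at least two letters. We define a graph $G_n$ whose vertices are the right special factors of length $L_n$. Starting from such a factor, append any admissible letter, and then the forced ones, until the suffix of length $L_n$ is again right special. This is an edge, and we label it by the matrix of the appended word. Let $B_n$ be the resulting labelling.

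Since $X$ has no periodic points, vertices exist and the suffixes met inside an edge are distinct. So each edge carries $O(L_n)$ letters. If $N$ is the complexity function of $X$, there are at most $2(N(L_n+1)-N(L_n))$ edges. This number is bounded, by Cassaigne's theorem that linear complexity has bounded first differences~\cite{cassaigne}. We may therefore take the $G_n$ from a finite list of graphs, each with a fixed distinguished path and fixed trace coordinates.

A closed path in $G_n$ spells an $L_n$-cycle. By Lemma~\ref{cycles}(3) it carries at least $cL_n$ letters. By Lemma~\ref{cycles}(1), the points $b_n=\tau(B_n)$ satisfy
\begin{equation}\label{points}
\abs{b_n-o_n}=O(e^{-cL_n}),\qquad h(b_n)=O(L_n),
\end{equation}
where $o_n$ has coordinates $\pm1$ and $\abs\cdot$ is the maximum norm. We call $(G_n,o_n)$ the \newword{type} of $n$, and consider only those types that occur infinitely often. For such a type $(G,o)$, passing to the limit gives $\eta(o)=0$, and $\Tr_\ell(o)=\pm1$ for every closed path $\ell$.

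A suffix of a right special factor is right special. Taking suffixes thus defines a substitution $\sigma_{n,k}$ from $G_{n+k}$ to $G_n$, with $B_{n+k}=\sigma_{n,k}^*B_n$. An edge of $G_{n+k}$ carries $O(2^kL_n)$ letters, and a closed path of $G_n$ at least $cL_n$. Hence images of edges have $O(2^k)$ edges, and for fixed $k$ only finitely many substitutions occur. In the other direction, a simple cycle of $G_{n+k}$ has boundedly many edges, while its image has at least $c2^k$. So all $\sigma_{n,k}$ are expanding once $k$ is large.

Fix a type $(G,o)$. Let $\mc N$ be the ring of power series centred at $o$, with coefficients in $K$, that are algebraic over the polynomials. It is a Noetherian local ring, whose maximal ideal we denote by $\mf m$. Its elements converge near $o$ and define semialgebraic functions there~\cite[Chapter~8]{BCR}. Let $\mf a$ be the radical ideal of those $f\in\mc N$ that vanish at $b_n$ for all large $n$ of this type.

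Fix also one of the finitely many minimal primes $\mf p$ over $\mf a$. The sets $\{n:f(b_n)\ne0\}$, with $f\notin\mf p$ and $n$ of the given type, have infinite finite intersections. Choose a nonprincipal ultrafilter containing all of them. The series that vanish at almost all $b_n$ form a prime ideal between $\mf a$ and $\mf p$. Therefore
\begin{equation}\label{generic}
f\in\mf p\iff f(b_n)=0\text{ for almost all }n.
\end{equation}
Taking limits along this ultrafilter, we define
\[
\nu(f)=\lim_n\frac{-\log\abs{f(b_n)}}{L_n}\in[0,\infty].
\]

\begin{lemma}\label{mahler}
For every $M$ there is $R$ such that $\nu(f)\ge R$ implies $f\in\mf p+\mf m^M$.
\end{lemma}
\begin{proof}
Let $\mc O=\mc N/\mf p$, and let $d$ be its dimension; we may assume $d\ge1$. The function $\nu$ is well defined on $\mc O$, and $\mf b_R=\{f\in\mc O:\nu(f)\ge R\}$ is an ideal. By~\eqref{points} it contains $\mf m^{\lceil R/c\rceil}$.

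By~\eqref{liouville}, \eqref{points} and~\eqref{generic}, each polynomial $P\notin\mf p$ has $\nu(P)\le C\deg P$, with $C$ independent of $P$. So the polynomials of degree at most $m$, taken modulo $\mf p$, inject into $\mc O/\mf b_{Cm+1}$. They also surject onto $\mc O/\mf m^{m+1}$. By the growth of the Hilbert--Samuel function,
\begin{equation}\label{lower}
\dim_K\mc O/\mf b_{Cm+1}\ge cm^d.
\end{equation}

The completion $\hat{\mc O}$ is a domain. Indeed, by Artin approximation~\cite{artin}, two formal series whose product lies in the ideal generated by $\mf p$ can be approximated, to any order, by algebraic series whose product lies in $\mf p$. Suppose that some $f\ne0$ belongs to all the ideals $\mf b_R\hat{\mc O}$. Then $\hat{\mc O}/(f)$ has dimension $d-1$, and $\mc O/\mf b_R$ is a quotient of $\hat{\mc O}/(f,\mf m^{\lceil R/c\rceil})$. This gives $\dim_K\mc O/\mf b_R=O(R^{d-1})$, contradicting~\eqref{lower}.

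So the ideals $\mf b_R\hat{\mc O}$ have zero intersection. By Chevalley's lemma~\cite[Chapter~VIII, Theorem~13]{ZS}, such a decreasing family in a complete Noetherian local ring eventually enters each power of the maximal ideal.
\end{proof}

Let $Y$ and $Y_{\mf p}$ be the germs at $o$ of the real zero sets of $\mf a$ and $\mf p$. Then $Y$ is the union of the $Y_{\mf p}$, and $Y\subset V_G$ because the equations of $V_G$ belong to $\mf a$. Primed symbols will refer to a second type.

\begin{lemma}\label{step}
For each type $(G,o)$ and each $\mf p$, there are a type $(G',o')$ and an expanding substitution $\sigma$ from $G'$ to $G$ such that, as germs at $o$,
\[
\sigma_*(Y_{\mf p})\subset Y',\qquad
\sigma_*\bigl(Y_{\mf p}\cap\{\eta=0\}\bigr)=\{o'\}.
\]
\end{lemma}
\begin{proof}
Fix $k$. For almost all $n$ the type $(G',o')$ of $n+k$ and the substitution $\sigma=\sigma_{n,k}$ are the same, and $\sigma_*b_n=b_{n+k}$. Hence $\sigma_*o=o'$. If $f\in\mf a'$, then $f\circ\sigma_*$ belongs to $\mc N$ and vanishes at almost all $b_n$. By~\eqref{generic} it lies in $\mf p$. This proves the inclusion, for every $k$.

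Let $\mc A$ be the ring of real convergent power series at $o$, modulo those that vanish on the germ $Y_{\mf p}\cap\{\eta=0\}$. By Lemma~\ref{rankone}, the series $\log\abs{\Tr_\ell}$, for all closed paths $\ell$ of $G$, span a finite-dimensional subspace $E$ of $\mc A$. By Krull's intersection theorem there is $M$ with $E\cap\mf m^M\mc A=0$. Take $R$ as in Lemma~\ref{mahler}; it does not depend on $k$.

Each coordinate of $\sigma_*$ is of the form $\Tr_\ell=\pm(1+f)$, with $f(o)=0$. Applying~\eqref{points} to $b_{n+k}$ gives $\nu(f)\ge c2^k$. Choose $k$ so large that $c2^k\ge R$ and $\sigma$ is expanding. Then $f\in\mf p+\mf m^M$, so $\log\abs{\Tr_\ell}=\log(1+f)$ lies in $E\cap\mf m^M\mc A$. Thus $f=0$ in $\mc A$, which is the second assertion.
\end{proof}

\begin{lemma}\label{exists}
The set $\Sigma$ has a certificate.
\end{lemma}
\begin{proof}
There are finitely many types and primes; for each we fix a substitution as in Lemma~\ref{step}. Choose generators of all the ideals $\mf a$ and $\mf p$. Choose a radius $\varepsilon_0\le1/2$ such that, on the closed ball of that radius around each $o$, the generators are continuous and semialgebraic, and $Y=\bigcup_{\mf p}Y_{\mf p}\subset V_G$. We use these representatives of the germs.

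Next choose $0<\varepsilon\le\varepsilon_0$ such that, for every $b\in Y_{\mf p}$ with $\abs{b-o}\le\varepsilon$, the point $\sigma_*b$ lies in $Y'$, and equals $o'$ if $\eta(b)=0$. By compactness there is $0<\eta_0<1$ such that these $b$ satisfy
\[
\eta(b)\le\eta_0\ \Longrightarrow\ \abs{\sigma_*b-o'}\le\varepsilon.
\]

To each type we attach its graph and the semialgebraic set
\[
\mc S=\{B:\ \tau(B)\in Y,\ \abs{\tau(B)-o}\le\varepsilon,\ \eta(\tau(B))\le\eta_0\}.
\]
For large $n$ the labelling $B_n$ belongs to the set of its type, which is condition (1) of Definition~\ref{certificate}. Condition (2) holds because the first coordinate of $o$ is $\pm1$ and $\varepsilon\le1/2$. If $B\in\mc S$, then $\tau(B)$ lies on some $Y_{\mf p}$. The corresponding substitution does not increase $\eta$, so by our choices $\sigma^*B\in\mc S'$. This is condition (3).
\end{proof}

\begin{theorem}\label{thmIII}
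There is an algorithm that takes a finite set $\Sigma$ of $2\times2$ matrices with real algebraic entries and, when it halts, says correctly whether $\Sigma$ is stable. It halts in each of the following cases:
\begin{enumerate}
\item $\Sigma$ has an optimal subshift of linear complexity;
\item the invertible members of $\Sigma$ are nonnegative, and there are at most two of them;
\item the invertible members of $\Sigma$ are multiples of elements of a discrete group of matrices of determinant $\pm1$.
\end{enumerate}
\end{theorem}
\begin{proof}
We run three searches in parallel. The first looks for a length at which all products have $\ell^\infty$ operator norm less than~$1$; it succeeds exactly when $\Sigma$ is stable. The second looks for a product of spectral radius at least~$1$, and the third for a certificate. If either of these succeeds then $\Sigma$ is not stable, in the latter case by Lemma~\ref{sound}.

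Suppose that the first two searches never end. By the Berger--Wang theorem $\Sigma$ is exceptional, and by Lemma~\ref{cycles}(2) so is its set of invertible members. A single matrix is never exceptional, so Theorem~\ref{thmI} rules out case (2). In case (3), Theorem~\ref{thmII} reduces us to case (1). In case (1), a minimal subshift of the given optimal subshift is extremal and has linear complexity. By Lemma~\ref{exists}, the third search succeeds.
\end{proof}

\end{document}
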